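\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ithm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\def\B{{\mathcal B}}
\def\CC{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Powers in Lucas Sequences via Interpolation Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u_n$ be a nondegenerate Lucas sequence with coefficients $b,c$ and largest root $\alpha$. We prove unconditionally that if $u_n=y^p$ with $|y|\geq 2$ and $p$ prime, then $p\leq 10^{36}\max\{\log|\alpha|,\ \rad(c)\log|c|\}$. When $|c|\leq |b|^{2-\kappa}$ we show that $p\ll_\kappa\log|\alpha|$, which is the best possible order of magnitude. We also sharpen the bound of Silliman and Vogt for every Lucas sequence, and remove its dependence on the Frey-Mazur Conjecture.
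\end{abstract}

\maketitle

\section{Introduction}

The numbers $(3^n-1)/2$ form the sequence
\[ \underline{0},\underline{1},\underline{4},13,40,\underline{121},364,1093,\cdots \]
in which the perfect powers have been underlined. Like the Fibonacci numbers, whose perfect powers were determined by Bugeaud, Mignotte, and Siksek \cite{BMS}, this is a Lucas sequence:
\[ u_0=0,\qquad u_1=1,\qquad u_n=bu_{n-1}+cu_{n-2}, \]
where $b,c$ are nonzero integers. Let $\alpha,\beta$ be the roots of $Z^2-bZ-c$, with $|\alpha|\geq|\beta|$. We always suppose that $\alpha/\beta$ is not a root of unity. We do not require $b$ and $c$ to be coprime, and $b^2+4c$ may have either sign. The question we study is how large the exponent can be in
\begin{equation}\label{the_eqn}
u_n=y^p,\qquad n\geq 1,\quad y\in\Z,\quad |y|\geq 2,\quad p \text{ prime}.
\end{equation}

Peth\H{o} \cite{Petho} and Shorey and Stewart \cite{SS} bounded $p$ effectively for each fixed sequence, using a linear form in three logarithms; see \cite{BLMS} for the complete solution of \eqref{the_eqn} in particular sequences. Silliman and Vogt \cite{SV} gave an explicit general bound by the modular method. Write $\rad(m)$ for the product of the primes dividing $m$, write $\rad'(m)$ for its odd part, and put
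\[ N=2^8\cdot\rad'(c)\cdot\rad'(b^2+4c),\qquad \psi(N)=N\prod_{q\mid N}\left(1+\frac1q\right). \]
For $b^2+4c>0$, and assuming the Frey-Mazur Conjecture, they proved
\begin{equation}\label{SVbound}
p\leq\max\left\{17,\ \psi(N)^{\psi(N)/12+1},\ 4\log|\alpha|\cdot\max\{30,N+1\}\right\}.
\end{equation}

Our main result needs no conjecture, and in it the coefficient of $\log|\alpha|$ is absolute.

\begin{ithm}\label{main}
Every solution of \eqref{the_eqn} satisfies
\[ p\leq 10^{36}\max\left\{\log|\alpha|,\ \rad(c)\log|c|\right\}. \]
If $|c|\leq|\alpha|$, then $p\leq 10^{36}\log|\alpha|$.
\end{ithm}

The term involving $c$ can be dropped much more generally. What matters is that the two roots have different sizes.

\begin{ithm}\label{dominant}
If $|\alpha|\geq 2|\beta|$, then every solution of \eqref{the_eqn} satisfies
\[ p\leq 10^{35}\left(1+\frac{\log|\alpha|}{\log|\alpha/\beta|}\right)^3\log|\alpha|. \]
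For each $\kappa>0$ there is an effective constant $C(\kappa)$ such that $p\leq C(\kappa)\log|\alpha|$ whenever $|c|\leq|b|^{2-\kappa}$.
\end{ithm}

\begin{rem}
The order $\log|\alpha|$ cannot be lowered, since $u_2=b$ may equal $2^p$. In the range $|c|\leq|b|^{2-\kappa}$, the argument of \cite{Petho} and \cite{SS}, combined with Matveev's estimate \cite{Matveev} (see \cite[Theorem 1.1]{Bprime}), gives $p/\log p\ll_\kappa(\log|\alpha|)^2$. The square arises because the heights of $\alpha$ and $\alpha-\beta$ are multiplied together. We know of no better order of magnitude in the literature that is uniform in this range. Our constants are not optimized, and for a single small sequence the estimates of \cite{BMS} and \cite{MV} are numerically better.
\end{rem}

We also give a bound of the same form as \eqref{SVbound}.

\begin{ithm}\label{level}
Let $k$ be the number of primes dividing $\gcd(b,c)$. Every solution of \eqref{the_eqn} satisfies
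\[ p\leq\max\left\{N\,(10^{34}N\log N)^{k+1},\ 3(N+1)\log|\alpha|\right\}. \]
In particular, \eqref{SVbound} holds unconditionally, for either sign of $b^2+4c$. If $\gcd(b,c)=1$, then $p\leq 10^{34}N^2\log N$.
\end{ithm}

The proofs start from the identity $u_n=\alpha^{n-1}(1-z^n)/(1-z)$, where $z=\beta/\alpha$. At a suitable place, $1-z$ is close to $1$, while $\alpha$ need not be. It has been known since Shorey \cite{Shorey} that bounds for linear forms in logarithms improve when \emph{all} of the numbers involved are close to $1$. Here we must profit from the closeness of only one of them. We do so with an interpolation determinant, in the sense of Laurent \cite{Laurent}, whose two additive variables are given different degrees and are expanded to different orders. This removes the height of $1-z$ from the final estimate.

Section \ref{classical} collects preliminaries, and Section \ref{method} carries out the determinant argument. Theorems \ref{main} and \ref{dominant} are deduced in Section \ref{mainproof}; their proofs use no earlier estimate for linear forms in logarithms. Theorem \ref{level} is proved in Section \ref{levelproof}. Section \ref{examples} contains examples, an application to the Nagell-Ljunggren equation, and the case that we leave open.

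\section{Classical Facts and Separating Places}\label{classical}

Let $K$ be a number field of degree at most $2$. For a place $\nu$ of $K$, let $|\cdot|_\nu$ extend the usual real or $\ell$-adic absolute value of $\Q$, and put $d_\nu=[K_\nu:\Q_\nu]/[K:\Q]\geq 1/2$. For $a\in K^\times$, the product formula and the logarithmic height read
\[ \sum_\nu d_\nu\log|a|_\nu=0,\qquad h(a)=\sum_\nu d_\nu\log\max\{1,|a|_\nu\}. \]
We will use $h(aa')\leq h(a)+h(a')$, $h(a^j)=|j|h(a)$, $|h(1-a)-h(a)|\leq\log 2$, and $\bigl|\log|a|_\nu\bigr|\leq 2h(a)$. We also set
\[ g_\nu=2 \ \text{ if $\nu$ is archimedean},\qquad g_\nu=\max\{2,\ell-1\} \ \text{ if $\nu\mid\ell$}. \]

Now take $K=\Q(\alpha)$, so that $u_n=(\alpha^n-\beta^n)/(\alpha-\beta)$ and $|\alpha-\beta|\geq1$. We have $|\alpha|\geq\sqrt2$: this follows from $|\alpha|^2\geq|c|$ if $|c|\geq2$, while $|\alpha|\geq(1+\sqrt5)/2$ if $|c|=1$. Put
\[ t=\gcd(b^2,c),\qquad h_0=\log(|\alpha|^2/t). \]
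The numbers $\alpha^2/t$ and $\beta^2/t$ are the roots of a monic quadratic over $\Z$, and have modulus at most $e^{h_0}$. Hence they and their quotient have height at most $h_0$. In particular
\begin{equation}\label{heights}
h(\alpha/\beta)\leq h_0/2\leq\log|\alpha|,\qquad\text{and similarly}\qquad h(\alpha),\,h(\beta)\leq\log|\alpha|.
\end{equation}

\begin{lem}\label{trivial}
Every solution of \eqref{the_eqn} has $n\geq 2$ and $p\leq 3n\log|\alpha|$.
\end{lem}

\begin{proof}
As $u_1=1$ we have $n\geq2$. Then $2^p\leq|u_n|\leq2|\alpha|^n\leq|\alpha|^{2n}$.
\end{proof}

For a place $v$ of $K$, put $\lambda_v=\bigl|\log|\alpha/\beta|_v\bigr|$. If $\lambda_v\neq0$, then $K_v=\Q_v$, because a nontrivial automorphism of $K_v/\Q_v$ would be an isometry exchanging $\alpha$ and $\beta$. We call $v$ \emph{separating} if $\lambda_v\geq\log2$, except that we exclude the $2$-adic place when $\alpha/\beta=2$. For a separating place, define
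\[ \rho_v=1+\frac{h(\alpha/\beta)}{\lambda_v},\qquad G_v=10^{34}g_v\rho_v^3. \]

\begin{lem}\label{goodplace}
There is a separating place $v$ with $G_v\leq 8\cdot10^{34}\rad(c)$.
\end{lem}

\begin{proof}
Choose $v$ with $\lambda_v$ maximal, and archimedean if possible. If $\lambda_\nu\neq0$ at some $\nu\mid\ell$, then $\lambda_\nu\geq\log\ell$. If there is no such $\nu$, then $\alpha/\beta$ is a unit of infinite order, so $K$ is real quadratic and $\alpha/\beta+\beta/\alpha$ is an integer of modulus at least $3$. In both cases $\lambda_v\geq\log2$. When $\alpha/\beta=2$ the chosen place is the archimedean one. So $v$ is separating.

Let $\omega$ be the number of primes dividing $c$. Since $\lambda_\nu=0$ at the finite places not dividing $c$,
\[ 2h(\alpha/\beta)=\sum_\nu d_\nu\lambda_\nu\leq(\omega+1)\lambda_v, \]
and so $\rho_v\leq(\omega+3)/2$. If $\omega=0$, then $g_v\rho_v^3\leq27/4$. If $\omega\geq1$, then $g_v$ is at most the largest prime factor of $c$, which is at most $\rad(c)/\omega!$. As $(\omega+3)^3\leq64\,\omega!$, we get $g_v\rho_v^3\leq8\rad(c)$.
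\end{proof}

\begin{lem}\label{nottorsion}
Let $v$ be separating, and let $z\in\{\alpha/\beta,\beta/\alpha\}$ satisfy $|z|_v<1$. Then $1-z$ is not a root of unity.
\end{lem}

\begin{proof}
Suppose it is. If $z\in\Q$, then $z=2$ and $v$ is the excluded place. Otherwise the conjugate $1-1/z$ is also a root of unity, and hence so is $z=-(1-z)/(1-1/z)$, contrary to hypothesis.
\end{proof}

\section{The Determinant Method}\label{method}

This section is independent of Lucas sequences. It shows that if certain products of three numbers are $p$th powers, then there is a multiplicative relation that explains it.

\begin{thm}\label{key}
Let $K$ be a number field of degree at most $2$, and let $v$ be a place with $K_v=\R$ or $K_v=\Q_\ell$. Let $\lambda\geq\log2$ and $\rho\geq1$, and put $x=10^{34}\rho^3$. Let $n\geq x$ be an integer and $p>g_vx$ a prime. Suppose that $\delta,\theta,\xi\in K^\times$, that $\theta$ and $\xi$ are not roots of unity, and that
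\begin{gather*}
|\theta-1|_v\leq e^{-\lambda},\qquad |\xi-1|_v\leq e^{-n\lambda},\\
h(\delta)\leq\frac{p}{g_vx},\qquad h(\theta)\leq\rho\lambda,\qquad h(\xi)\leq\rho n\lambda.
\end{gather*}
If $\delta^r\theta^s\xi$ is a $p$th power in $K$, for integers $r,s$ with $p\nmid r$, then there are integers $a_1,a_2,a_3$ with
\begin{gather*}
\delta^{a_1}\theta^{a_2}\xi^{a_3}=1,\qquad (a_1,a_2)\equiv(ra_3,sa_3)\pmod p,\\
|a_1|,|a_2|<\frac p2,\qquad 0<|a_3|<\frac p{2n}.
\end{gather*}
\end{thm}

We keep these hypotheses for the rest of the section.

\subsection{The lattice and the parameters}

Write $g=g_v$ and $\eta=\delta^g$, so that $h(\eta)\leq p/x$. Choose $r'$ with $gr'\equiv r\pmod p$. Then $p\nmid r'$, and $\eta^{r'}\theta^s\xi=w^p$ for some $w\in K^\times$.

If $v$ is real, then $\eta,\theta,\xi$ are positive in $K_v$. If $v\mid\ell$, then $p>\ell$, and $\theta,\xi$ are units at $v$, so $p$ divides $\ord_v\delta$. But $|\ord_v\delta|\log\ell\leq2h(\delta)<p\log2$. So $\delta$ is a unit at $v$, and therefore $|\eta-1|_v\leq1/3$.

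Consider the lattice of index $p^2$
\[ \Gamma=\{X\in\Z^3: X_1\equiv r'X_3,\ X_2\equiv sX_3 \pmod p\}. \]
Let $Y\colon\Gamma\to K^\times$ be the homomorphism taking the basis $(p,0,0)$, $(0,p,0)$, $(r',s,1)$ to $\eta$, $\theta$, $w$. Then $Y(X)^p=\eta^{X_1}\theta^{X_2}\xi^{X_3}$. Since $K_v$ contains no nontrivial $p$th root of unity,
\begin{equation}\label{local}
Y(X)=\eta^{X_1/p}\,\theta^{X_2/p}\,\xi^{X_3/p}\qquad\text{in }K_v.
\end{equation}
Here the powers are the positive real ones if $v$ is real, and are given by the binomial series if $v$ is finite.

Set
\begin{gather*}
T=n\lambda,\qquad m=400\rho^{1/8},\qquad L=\lfloor10m^2\rfloor,\\
D_1=\left\lfloor\frac Tm\right\rfloor,\qquad D_2=\left\lfloor\frac n{2m}\right\rfloor,\qquad H=\frac T{400L}.
\end{gather*}
From $10^{34}\rho^3\leq n\leq1.45\,T$ we get
\[ L\geq9.9m^2,\qquad D_1\geq0.99\,T/m,\qquad 0.49\,n/m\leq D_2\leq D_1,\qquad H\leq10^{-6}D_1. \]
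For $j=1,2,3$, let
\[ \B(j)=\left\{X\in\Gamma:\ |X_1|\leq jxH,\quad |X_2|\leq\frac{jpH}{\rho\lambda},\quad |X_3|\leq\frac{jpH}{\rho T}\right\}. \]
The bounds on the heights of $\eta,\theta,\xi$ give
\begin{equation}\label{heightY}
h(Y(X))\leq9H\qquad\text{for }X\in\B(3).
\end{equation}

\subsection{The auxiliary polynomials}

We first approximate $Y^l$ by a polynomial in $X_1$ and $X_2$. Because $\theta$ is close to $1$, degree $n$ in $X_2$ is enough, although degree $n\lambda$ is needed in $X_1$. This is the source of our gain.

\begin{lem}\label{approx}
Let $I=\lceil T\rceil$. For $0\leq l<L$ there is $Q_l\in K_v[X_1,X_2]$, of degree less than $I$ in $X_1$ and less than $n$ in $X_2$, such that for all $X\in\B(3)$
\[ |Q_l(X_1,X_2)|_v\leq e^{0.03T},\qquad |Y(X)^l-Q_l(X_1,X_2)|_v\leq e^{-0.97T}. \]
\end{lem}

\begin{proof}
If $v\mid\ell$, take
\[ Q_l=\sum_{i<I}\binom{lX_1/p}{i}(\eta-1)^i\cdot\sum_{j<n}\binom{lX_2/p}{j}(\theta-1)^j. \]
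All of the binomial coefficients that occur in expanding the $l$th power of \eqref{local} lie in $\Z_\ell$. So $|Q_l|_v\leq1$ and $|Y^l-Q_l|_v\leq\max\{3^{-I},e^{-n\lambda}\}=e^{-T}$.

If $v$ is real, write $Y^l=e^{\tau_1}e^{\tau_2}e^{\tau_3}$, where
\[ (\tau_1,\tau_2,\tau_3)=\frac lp\,(X_1\log\eta,\ X_2\log\theta,\ X_3\log\xi). \]
We have $|\log\eta|\leq2p/x$, $|\log\theta|\leq2e^{-\lambda}$, $|\log\xi|\leq2e^{-T}$, and $6LH=0.015\,T$. Hence
\[ |\tau_1|\leq0.015\,T,\qquad |\tau_2|\leq0.015\,ne^{-\lambda}\leq0.011\,T,\qquad |\tau_3|\leq0.015\,e^{-T}. \]
The truncated series $E_j(\tau)=\sum_{i<j}\tau^i/i!$ satisfies $|E_j(\tau)|\leq e^{|\tau|}$ and $|e^\tau-E_j(\tau)|\leq e^{|\tau|}(e|\tau|/j)^j$. Thus $E_I(\tau_1)$, $E_n(\tau_2)$, and $E_1(\tau_3)=1$ differ from the corresponding $e^{\tau_i}$ by at most $e^{|\tau_i|-T}$. The polynomial $Q_l=E_I(\tau_1)E_n(\tau_2)$ then has $|Q_l|\leq e^{0.026T}$ and $|Y^l-Q_l|\leq3e^{0.026T+1-T}\leq e^{-0.97T}$.
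\end{proof}

We say that a polynomial $P(X_1,X_2,Y)$ \emph{vanishes at} $X\in\Gamma$ if $P(X_1,X_2,Y(X))=0$. A line in the $(X_1,X_2)$-plane is \emph{vertical} if $X_1$ is constant on it.

\begin{lem}\label{aux}
\leavevmode
\begin{enumerate}[(i)]
\item There is a nonzero $P\in K[X_1,X_2,Y]$, of degrees at most $D_1$, $D_2$, $L-1$ in the three variables, which vanishes on $\B(3)$.
\item For each nonvertical line $\mathcal L$ defined over $\Q$, there is a nonzero $P\in K[X_1,Y]$, of degrees at most $D_1$, $L-1$, which vanishes at all $X\in\B(3)$ with $(X_1,X_2)\in\mathcal L$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove both parts together. Let $S$ be the set on which $P$ is to vanish. Let $\mathcal I$ be the set of pairs $(i,j)$ of nonnegative integers with $i+j\leq D_1$, where in addition $j\leq D_2$ in (i) and $j=0$ in (ii). Put $R=L\cdot\#\mathcal I$, and note that $R\leq10T^2$.

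Choose an integer $\mu$ with $\mu r'\equiv s\pmod p$. For $(i,j)\in\mathcal I$, let
\[ f_{ij}=\frac{X_1^i\,(X_2/p)^j}{i!\,j!},\qquad f^*_{ij}=\binom{X_1}{i}\binom{(X_2-\mu X_1)/p}{j}. \]
The $f^*_{ij}$ take integer values on $\Gamma$. (The use of binomial polynomials goes back to Fel'dman; see \cite{Bprime}.) The difference $f^*_{ij}-f_{ij}$ is a rational combination of those $f_{i'j'}$ with $j'\leq j$, $i'+j'\leq i+j$, and $(i',j')\neq(i,j)$. So the two families are related by a unipotent triangular matrix.

On $\B(3)$ we have $|X_1|\leq AD_1$ with $A=3\cdot10^{-6}x$, and $\log(eA)\leq\log(10^{29}\rho^3)\leq70\rho^{1/8}$. Therefore $|X_1|^i/i!\leq(eA)^{D_1}\leq e^{0.175T}$. Also $|X_2/p|^j/j!\leq e^{3H/\lambda}\leq e^{0.005T}$. Hence
\begin{equation}\label{sizef}
|f_{ij}(X)|\leq e^{0.18T}\qquad\text{for }X\in\B(3).
\end{equation}

Suppose that the $R$ functions $f_{ij}Y^l$, for $(i,j)\in\mathcal I$ and $0\leq l<L$, are linearly independent on $S$. Then there is a set $S_0\subset S$ of $R$ points with
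\[ \Delta=\det\bigl(f_{ij}(X)Y(X)^l\bigr)=\det\bigl(f^*_{ij}(X)Y(X)^l\bigr)\neq0, \]
the rows being indexed by $X\in S_0$. We estimate $\Delta$ by the first expression at archimedean places and by the second at finite places. Put $\epsilon_\nu=\log(2R)+0.18T$ if $\nu$ is archimedean, and $\epsilon_\nu=0$ otherwise. Expanding the determinant and using \eqref{sizef} gives, at every place,
\begin{equation}\label{other}
\log|\Delta|_\nu\leq R\epsilon_\nu+L\sum_{X\in S_0}\log\max\{1,|Y(X)|_\nu\}.
\end{equation}

At $v$ we can do better. The products $f_{ij}Q_l$, and likewise the $f_{ij}^*Q_l$, span a space of functions on $S$ of some dimension $M$. In case (i),
\[ M\leq(D_1+I)(D_2+n)\leq1.01\,Tn,\qquad R\geq\tfrac12L(D_1+1)(D_2+1)\geq2.4\,Tn. \]
In case (ii), $X_2$ is an affine function of $X_1$ on $S$, so
\[ M\leq D_1+I+n\leq3T,\qquad R=L(D_1+1)\geq9mT. \]
In both cases $M\leq R/2$. Substitute $Y^l=Q_l+(Y^l-Q_l)$ in every column, and expand $\Delta$ as a sum of $2^R$ determinants. A summand is zero if more than $M$ of its columns come from the $Q_l$. So each nonzero summand has at least $R/2$ columns coming from the $Y^l-Q_l$, and Lemma \ref{approx} yields
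\begin{equation}\label{atv}
\log|\Delta|_v\leq R\epsilon_v-0.47\,TR.
\end{equation}

Now apply the product formula, with \eqref{atv} at $v$ and \eqref{other} elsewhere. By \eqref{heightY} and $d_v\geq1/2$, we get after dividing by $R$ that
\[ 0\leq\log(2R)+0.18\,T+9LH-0.235\,T=\log(2R)-0.0325\,T. \]
This is impossible, as $R\leq10T^2$ and $T>10^{33}$. So the functions $f_{ij}Y^l$ satisfy a linear relation over $K$ on $S$, and this relation is the required $P$.
\end{proof}

\subsection{Two zero lemmas}

The first lemma eliminates $Y$, by the device used in the zero estimate of Laurent, Mignotte, and Nesterenko \cite{LMN}. The second is an elementary case of the zero estimates on algebraic groups \cite{Philippon}. We include both proofs.

\begin{lem}\label{eliminate}
Let $S,S'\subset\Gamma$, and suppose that $Y$ takes at least $L$ values on $S'$. Let $P\in K[X_1,X_2,Y]$ be nonzero, of degrees at most $A_1$, $A_2$, $L-1$, and vanish on $S+S'$. Then some nonzero $F\in K[X_1,X_2]$, of degrees at most $LA_1$, $LA_2$, vanishes on $S$.
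\end{lem}

\begin{proof}
Write $P=\sum_{j=1}^{L'}P_j(X_1,X_2)Y^{l_j}$ with distinct $l_j<L$ and nonzero $P_j$. A Vandermonde matrix on $L$ distinct values has independent columns, so there are $\sigma_1,\dots,\sigma_{L'}\in S'$ with $\det(Y(\sigma_i)^{l_j})\neq0$. Put
\[ F(X)=\det\bigl(P_j(X+\sigma_i)\,Y(\sigma_i)^{l_j}\bigr)_{i,j}. \]
Its homogeneous part of top degree is $\det(Y(\sigma_i)^{l_j})$ times the product of those of the $P_j$, so $F\neq0$. For $X\in S$, the nonzero vector $(Y(X)^{l_j})_j$ is in the kernel of the matrix, so $F(X)=0$.
\end{proof}

\begin{lem}\label{plane}
Let $A_1,A_2$ be positive integers, and let $S\subset\CC^2$ be finite with $\#S>2A_1A_2$. Suppose that a nonzero $F\in\CC[X_1,X_2]$, of degrees at most $A_1$, $A_2$, vanishes on $S+S$. Then either a vertical line contains more than $2A_2$ points of $S$, or a nonvertical line contains more than $2A_1$ points of $S$.
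\end{lem}

\begin{proof}
The polynomials $F(X+\sigma)$, for $\sigma\in S$, all vanish on $S$. If they had no common factor, then any one of them would be coprime to a generic linear combination of them, and B\'ezout's theorem in $\mathbb P^1\times\mathbb P^1$ would give $\#S\leq2A_1A_2$. So there is an irreducible $f$ such that $f(X-\sigma)$ divides $F$ for all $\sigma\in S$.

If $f$ does not involve $X_2$, then it is linear in $X_1$, and the points of $S$ have at most $A_1$ different first coordinates. This gives the first alternative.

Suppose that $f$ involves $X_2$. Proportional translates of $f$ are equal, since they have the same top homogeneous part. So there are at most $A_2$ distinct polynomials $f(X-\sigma)$, and one of them arises from more than $2A_1$ points $\sigma$. Then $f$ is invariant under a nonzero translation, hence under all its integer multiples, hence under all its complex multiples. Thus $f$ is a polynomial in one linear form, and, being irreducible, it has degree $1$. The points $\sigma$ in question lie on a line parallel to the nonvertical line $f=0$.
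\end{proof}

\subsection{Proof of Theorem \ref{key}}

Let $\Sigma=\B(1)$. On $\Sigma$ we have $|X_3|<p/2$ and $X_1\equiv r'X_3\pmod p$, so $X_1$ determines $X_3$. In particular, $\Sigma$ projects injectively to the $(X_1,X_2)$-plane.

By averaging, some translate of a box with sides $xH$, $pH/(\rho\lambda)$, $pH/(\rho T)$ contains at least $xH^3/(\rho^2\lambda T)$ points of $\Gamma$. Subtracting one of these points from all of them gives points of $\Sigma$. Since $10\cdot400^3L^4\rho^2\leq10^5\cdot400^{11}\rho^3<x$, we find
\[ \#\Sigma\geq\frac{xTn}{400^3L^3\rho^2}>10LTn\geq2(LD_1)(LD_2). \]

As $n\geq400L^2\rho$, the set $S'=\{(0,jp,0):0\leq j<L\}$ lies in $\Sigma$. On it, $Y$ takes the $L$ distinct values $\theta^j$. The polynomial of Lemma \ref{aux}(i) vanishes on $\Sigma+\Sigma+S'$. By Lemma \ref{eliminate}, a nonzero $F(X_1,X_2)$ of degrees at most $LD_1$, $LD_2$ vanishes on $\Sigma+\Sigma$.

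We apply Lemma \ref{plane} to the projection of $\Sigma$. On a vertical line, $X_3$ is fixed and so is $X_2$ modulo $p$. Such a line therefore carries at most $1+2H/(\rho\lambda)\leq1+n/(200L)<2LD_2$ points. Hence there is a nonvertical line $\mathcal L$ for which
\[ \Sigma_0=\{X\in\Sigma:(X_1,X_2)\in\mathcal L\} \]
has more than $2LD_1$ elements. This line is defined over $\Q$, and the points of $\Sigma_0$ have distinct first coordinates.

Suppose that $Y$ takes at least $L$ values on $\Sigma_0$. Lemma \ref{aux}(ii), for the line $\mathcal L+\mathcal L$, gives a polynomial $P(X_1,Y)$ vanishing on $\Sigma_0+\Sigma_0$. Lemma \ref{eliminate} then gives a nonzero polynomial in $X_1$, of degree at most $LD_1$, with more than $2LD_1$ roots. This is absurd. So $Y$ takes fewer than $L$ values on $\Sigma_0$, and it takes one of them at more than $2D_1$ points.

The differences of these points lie in the kernel $\Gamma_0$ of $Y$ on the rank $2$ lattice
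\[ \{X\in\Gamma:(X_1,X_2)\text{ is parallel to }\mathcal L\}. \]
This lattice contains $(0,0,p)$, and $Y(0,0,p)=\xi$ has infinite order. So $\Gamma_0$ is infinite cyclic; let $X$ be a generator. One of the differences is $jX$ with $j\geq2D_1$, and it lies in $\B(2)$. As $H\leq10^{-6}D_1$, we obtain
\[ |X_1|\leq10^{-6}x,\qquad |X_2|\leq10^{-6}\frac p\lambda,\qquad |X_3|\leq10^{-6}\frac p{n\lambda}. \]
Take $(a_1,a_2,a_3)=(gX_1,X_2,X_3)$. Then $\delta^{a_1}\theta^{a_2}\xi^{a_3}=Y(X)^p=1$, and the congruences and upper bounds in the theorem hold. Finally, if $a_3=0$, then they force $a_1=a_2=0$, whereas $X\neq0$. \qed

\section{Proof of Theorems \ref{main} and \ref{dominant}}\label{mainproof}

Fix a solution of \eqref{the_eqn} and a separating place $v$ of $K=\Q(\alpha)$. Let $\gamma$ be the root that is larger at $v$, let $z\gamma$ be the other root, and put $\theta=1-z$ and $\xi=1-z^n$. Then $|z|_v=e^{-\lambda_v}$, and
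\begin{equation}\label{identity}
\gamma^{n-1}\theta^{-1}\xi=u_n=y^p.
\end{equation}

\begin{lem}\label{applies}
Suppose that $n\geq G_v$, $p>G_v$, and $h(\theta)\leq p/G_v$. Then Theorem \ref{key} applies to $\theta$, $\xi$, and any $\delta\in K^\times$ with $h(\delta)\leq p/G_v$, on taking $\lambda=\lambda_v$ and $\rho=\rho_v$. Moreover $p\nmid n-1$.
\end{lem}

\begin{proof}
Here $g_vx=G_v$. We have $h(\theta)\leq h(z)+\log2\leq\rho\lambda$ and $h(\xi)\leq nh(z)+\log2\leq\rho n\lambda$. By Lemma \ref{nottorsion}, $\theta$ is not a root of unity. Neither is $\xi$, as $h(\xi)\geq n\lambda/2-\log2>0$. This proves the first claim.

If $p\mid n-1$, then $n>p$, and $\theta^{-1}\xi$ is a $p$th power by \eqref{identity}. Theorem \ref{key} with $\delta=\theta$ and $(r,s)=(-1,0)$ gives an integer $a_3$ with $0<|a_3|<1/2$, a contradiction.
\end{proof}

Both theorems come from the following bound, in which we are free to choose the place.

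\begin{thm}\label{anyplace}
For every separating place $v$, every solution of \eqref{the_eqn} satisfies
\[ p\leq3G_v\log|\alpha|. \]
\end{thm}

\begin{proof}
Suppose not. Then $p>G_v$, because $3\log\sqrt2>1$, and $n>G_v$ by Lemma \ref{trivial}. By \eqref{heights}, both $h(\gamma)$ and $h(\theta)$ are at most $\log|\alpha|+\log2\leq3\log|\alpha|<p/G_v$. So Lemma \ref{applies} and \eqref{identity} allow us to use Theorem \ref{key} with $\delta=\gamma$ and $(r,s)=(n-1,-1)$.

In the resulting congruences $a_1\equiv(n-1)a_3$ and $a_2\equiv-a_3\pmod p$, both sides have modulus less than $p/2$. They are therefore equalities, and
\[ 1=\gamma^{(n-1)a_3}\theta^{-a_3}\xi^{a_3}=u_n^{a_3}. \]
As $a_3\neq0$, this contradicts $|y|\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dominant}]
If $|\alpha|\geq2|\beta|$, then the place $v$ given by $K\subset\CC$ is separating. It has $g_v=2$ and, by \eqref{heights}, $\rho_v\leq1+\log|\alpha|/\log|\alpha/\beta|$. The first assertion follows from Theorem \ref{anyplace}.

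For the second, we may assume $\kappa\leq1$. If $|c|\leq|b|^{2-\kappa}$, then $|b|/2\leq|\alpha|\leq2|b|$ and $|\alpha/\beta|=|\alpha|^2/|c|\geq|b|^\kappa/4$. When $|b|^\kappa\geq16$, this gives $|\alpha/\beta|\geq|b|^{\kappa/2}\geq4$ and $|\alpha|\leq|b|^2$, so that
\[ p\leq10^{35}(5/\kappa)^3\log|\alpha|. \]
The finitely many remaining pairs $(b,c)$ are covered by Lemma \ref{goodplace} and Theorem \ref{anyplace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $|c|\leq|\alpha|$. Then $|\alpha/\beta|=|\alpha|^2/|c|\geq|\alpha|$. Also $|\alpha/\beta|\geq2$: this is clear if $|\alpha|\geq2$, and otherwise $|c|=1$ and $|\alpha/\beta|=|\alpha|^2$. Theorem \ref{dominant} gives $p\leq8\cdot10^{35}\log|\alpha|$.

If $|c|>|\alpha|$, then Lemma \ref{goodplace} and Theorem \ref{anyplace} give
\[ p\leq24\cdot10^{34}\rad(c)\log|\alpha|\leq10^{36}\rad(c)\log|c|. \qedhere \]
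\end{proof}

\section{Proof of Theorem \ref{level}}\label{levelproof}

\subsection{The height of the roots and primitive divisors}

We need two published results. The first rests on the modularity of elliptic curves.

\begin{thm}[Murty-Pasten {\cite[Theorem 7.1]{MP}}]\label{murtypasten}
An elliptic curve over $\Q$ with conductor $N_E$ and minimal discriminant $\Delta_E$ satisfies $\log|\Delta_E|<1.2\,N_E\log N_E+93$.
\end{thm}

\begin{lem}\label{boundh}
We have $h_0\leq2N\log N$.
\end{lem}

\begin{proof}
The model $E\colon Y^2=X^3+bX^2-cX$ has discriminant $16c^2(b^2+4c)$ and $c_4=16(b^2+3c)$. It has multiplicative reduction at an odd prime dividing exactly one of $c$ and $b^2+4c$. At every odd prime the conductor exponent is at most $2$, since $\Q(E[2])$ has degree at most $2$ and so is tamely ramified there. At $2$ the exponent is at most $8$. Hence $N_E\mid N$.

The integers $b_0=b^2/t$ and $c_0=c/t$ are coprime, and
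\[ j(E)=\frac{256\,(b_0+3c_0)^3}{c_0^2\,(b_0+4c_0)}. \]
Here $b_0+3c_0$ is coprime to $c_0(b_0+4c_0)$. As $j(E)\Delta_E\in\Z$, we get $c_0^2|b_0+4c_0|\leq256|\Delta_E|$. Now $\alpha^2/t$ is a root of $Z^2-(b_0+2c_0)Z+c_0^2$, and the other root has modulus at most $|c_0|$. So
\[ e^{h_0}\leq|b_0+2c_0|+|c_0|\leq4c_0^2|b_0+4c_0|\leq1024\,|\Delta_E|. \]
Theorem \ref{murtypasten} gives $h_0\leq1.2N\log N+100$, and $N\geq256$.
\end{proof}

The second is the primitive divisor theorem, together with the standard congruence satisfied by a primitive divisor. Results of this type also give the last term in \eqref{SVbound}.

\begin{thm}[Bilu-Hanrot-Voutier \cite{BHV}]\label{primitive}
Let $\alpha_0,\beta_0$ be algebraic integers such that $(\alpha_0+\beta_0)^2$ and $\alpha_0\beta_0$ are coprime nonzero rational integers and $\alpha_0/\beta_0$ is not a root of unity. Let $n>30$, and put $\varepsilon=\gcd(n,2)$. Then the integer $\tilde u_n=(\alpha_0^n-\beta_0^n)/(\alpha_0^\varepsilon-\beta_0^\varepsilon)$ has a prime factor $q\equiv\pm1\pmod n$.
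\end{thm}

This applies to $\alpha_0=\alpha/\sqrt t$ and $\beta_0=\beta/\sqrt t$. In that case $u_n$ equals $t^{(n-1)/2}\tilde u_n$ for odd $n$ and $b\,t^{(n-2)/2}\tilde u_n$ for even $n$, so $q$ divides $u_n$.

\subsection{The bound on $p$}

Suppose that a solution of \eqref{the_eqn} has
\[ p>N(10^{34}N\log N)^{k+1}\qquad\text{and}\qquad p>3(N+1)\log|\alpha|. \]
Take $v$ from Lemma \ref{goodplace}, and keep the notation of Section \ref{mainproof}. Since $\rad(c)\leq N/128$, we have $G_v\leq10^{33}N$.

By Lemma \ref{trivial}, $n>N+1$. Theorem \ref{primitive} therefore gives a prime $q>N$ dividing $y$, and such a prime does not divide $c(b^2+4c)$. So $q^{2p}$ divides the nonzero integer
\[ u_n^2/t^{n-1}=(\alpha_0^{n-1}+\alpha_0^{n-2}\beta_0+\dots+\beta_0^{n-1})^2. \]
Thus $2p\log q\leq2\log n+nh_0$, and Lemma \ref{boundh} gives $p\leq nN\log N$. It follows that $n>10^{34}N>G_v$. We also have $p>G_v$ and $h(\theta)\leq h_0/2+\log2\leq2N\log N\leq p/G_v$. So Lemma \ref{applies} is available, and $p\nmid n-1$.

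When $t$ is large, the height of $\gamma$ may be too large for Theorem \ref{key}. We reduce it modulo $p$th powers by the box principle, following an idea of Bombieri \cite{Bombieri}. Let $q_1,\dots,q_k$ be the primes dividing $t$, and put $J=\lceil2G_v\log N\rceil\leq3\cdot10^{33}N\log N$. Then
\begin{equation}\label{room}
2G_vJ^kh_0\leq2NJ^{k+1}<p.
\end{equation}
By Dirichlet's theorem on simultaneous approximation, there are integers $j,e_1,\dots,e_k$ with
\[ 1\leq j\leq J^k,\qquad e_i\equiv j\ord_{q_i}(t)\pmod p,\qquad |e_i|\leq p/J. \]
(If $k=0$, take $j=1$.) The number $\delta=(\gamma^2/t)^jq_1^{e_1}\cdots q_k^{e_k}$ is $\gamma^{2j}$ times a $p$th power. By \eqref{room} and $q_1\cdots q_k\leq N$,
\[ h(\delta)\leq J^kh_0+\frac pJ\log N\leq\frac p{G_v}. \]

As $0<2j<p$, we can choose $r$ with $2jr\equiv n-1\pmod p$. Then $p\nmid r$, and $\delta^r\theta^{-1}\xi$ is a $p$th power by \eqref{identity}. Theorem \ref{key} gives $\delta^{a_1}\theta^{a_2}\xi^{a_3}=1$ with $a_3\neq0$. But at a place above $q$, the numbers $\gamma$, $\delta$, and $\theta=\pm\sqrt{b^2+4c}/\gamma$ are units, while $\xi$ is not, by \eqref{identity}. This contradiction proves the first assertion of Theorem \ref{level}.

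\subsection{Comparison with \eqref{SVbound}}

Since $N\geq256\max\{1,k\}$, we have $10^{34}\log N\leq N^{15}$ and $16(k+1)\leq N/8$. Since $N$ is even, $\psi(N)\geq3N/2$. Therefore
\[ N(10^{34}N\log N)^{k+1}\leq N^{1+16(k+1)}\leq N^{1+N/8}<\psi(N)^{\psi(N)/12+1}, \]
and \eqref{SVbound} follows. If $\gcd(b,c)=1$, then $k=0$, and $\log|\alpha|=h_0/2\leq N\log N$ by Lemma \ref{boundh}. So the maximum in Theorem \ref{level} equals $10^{34}N^2\log N$. \qed

\section{Examples}\label{examples}

\subsection{Sharpness}

The sequence $(b,c)=(2^p,1)$ has $u_2=2^p$ and $\alpha<2^p+1$, so $p\sim\log\alpha/\log2$ as $p\to\infty$. For an example of odd index, let $p$ be odd and take $b=\lfloor2^{p/2}\rfloor$ and $c=2^p-b^2$. Then $0<c\leq2b$ and $u_3=b^2+c=2^p$, so $p\sim2\log\alpha/\log2$. Thus the bounds $p\ll\log|\alpha|$ in Theorems \ref{main} and \ref{dominant} are optimal up to the constant.

The sequences $(b,c)=(2^p,4^p)$ all have $N=1280$ and $u_2=2^p$. So the second term in Theorem \ref{level} cannot be omitted when $b$ and $c$ have a common factor.

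\subsection{The Nagell-Ljunggren equation}

The sequence $(b,c)=(a+1,-a)$ has roots $a$ and $1$, so $|c|=|\alpha|$. Theorem \ref{main} gives the following.

\begin{cor}
If $(a^n-1)/(a-1)=y^p$, with integers $|a|,|y|\geq2$, $n\geq2$, and $p$ prime, then $p\leq10^{36}\log|a|$.
\end{cor}

For comparison, Bugeaud, Mignotte, and Roy \cite{BMR} proved for $a>1$ and $n>2$ that, apart from $(18^3-1)/17=7^3$, the base $a$ must have a prime factor congruent to $1$ modulo $p$. This gives $p<a$.

\subsection{The remaining sequences}

We expect the optimal bound to hold with no restriction on the roots.

\begin{conj}
There is an absolute constant $C$ such that $p\leq C\log|\alpha|$ for every Lucas sequence and every solution of \eqref{the_eqn}.
\end{conj}

We have not proved this. Theorem \ref{anyplace} establishes it in any family of sequences that have separating places with $G_v$ bounded. Besides the range of Theorem \ref{dominant}, this includes the sequences, with real or complex roots, for which $\ell\nmid b$ and $\ell^{\ord_\ell c}\geq|\alpha|^\kappa$, where the prime $\ell$ and $\kappa>0$ are fixed. Indeed, a place $v\mid\ell$ then has $\lambda_v=\ord_\ell(c)\log\ell$, so $\rho_v\leq1+1/\kappa$. (If $\alpha/\beta=2$, use the real place.) What remains is the case in which $|\beta|$ is nearly as large as $|\alpha|$ and no small prime accounts for much of $c$. There either $\rho_v$ or $g_v$ is large at every separating place, and this is the origin of the second term in Theorem \ref{main}.

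\end{document}
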